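\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Differences of spectral projections]{On differences of spectral projections and Hankel operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a semibounded self-adjoint operator, let $S$ be self-adjoint of rank one, and put $D(\lambda)=E_{(-\infty,\lambda)}(T+S)-E_{(-\infty,\lambda)}(T)$. Uebersohn proved that, for all but countably many $\lambda$, the operator $D(\lambda)$ is unitarily equivalent to the orthogonal sum of a Hankel operator and a zero matrix of fixed size.

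We give a short proof that uses only textbook operator theory. An algebraic identity shows that $D(\lambda)$ has simple spectrum off its kernel, and in this situation the Hankel operator can be constructed directly. The proof leaves at most two exceptional values of $\lambda$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic problem of perturbation theory is to describe $f(T+S)-f(T)$ for self-adjoint operators $T$ and $S$. If $f$ has a jump, this difference need not be small, even when $S$ has rank one. Kre{\u\i}n \cite{Krein} found a rank one perturbation for which the difference of spectral projections
\[
D(\lambda):=E_{(-\infty,\lambda)}(T+S)-E_{(-\infty,\lambda)}(T),\qquad \lambda\in\R,
\]
is a Hankel integral operator outside the trace class. Kostrykin and Makarov \cite{KM} showed that this operator has simple Lebesgue spectrum $[-1,1]$. Under smoothness assumptions, Pushnitski and Yafaev \cite{Push,PY} described the spectrum of $D(\lambda)$ in terms of the scattering matrix.

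We call a bounded operator $\Gamma$ on $L^2(0,\infty)$ a \emph{Hankel integral operator} with kernel function $h$ if
\[
(\Gamma f)(x)=\int_0^\infty h(x+y)f(y)\dd y
\]
for all $f$ in the dense subspace $C_c(0,\infty)$; see \cite{Peller} for background. Uebersohn \cite{U} (see also \cite{Uthesis}) asked whether the Hankel structure in Kre{\u\i}n's example persists, up to unitary equivalence, for arbitrary rank one perturbations.

Throughout, $\fH$ is an infinite dimensional separable complex Hilbert space, inner products are linear in the first argument, and $\ess$ denotes the essential spectrum. A vector $q$ is \emph{cyclic} for a bounded self-adjoint operator $A$ if the vectors $A^nq$, $n\in\N_0$, span a dense subspace.

Our purpose is to give a simple proof of the main theorem of \cite{U}, in the following sharper form.

\begin{introtheorem}\label{thm:main}
Let $T$ be a semibounded self-adjoint operator on $\fH$, and let $S$ be self-adjoint of rank one. There is $k\in\N_0$ with the following property. For every $\lambda\in\R$, except possibly the smallest and the largest point of $\ess(T)$, the operator $D(\lambda)$ is unitarily equivalent to $\Gamma_\lambda\oplus0$ on $L^2(0,\infty)\oplus\C^k$, where $\Gamma_\lambda$ is a bounded self-adjoint Hankel integral operator with a continuous kernel function.
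\end{introtheorem}

In \cite{U} the exceptional set is an at most countable subset of $\ess(T)$. Its finiteness is conjectured in \cite[Section~7]{U} for bounded $T$ in the cyclic case. We do not decide whether the two remaining points can be removed, and we do not treat the companion result of \cite{U} on compact perturbations.

The simplification comes from the next theorem, which we have not found in the literature.

\begin{introtheorem}\label{thm:simple}
Let $T$ and $S$ be as in Theorem~\ref{thm:main}. For every $\lambda\in\R$, the restriction of $D(\lambda)$ to $(\Ker D(\lambda))^\perp$ has a cyclic vector.
\end{introtheorem}

The proof in \cite{U} rests on the spectral characterization of self-adjoint Hankel operators by Megretski{\u\i}, Peller, and Treil \cite{MPT}. Its hypotheses are verified there with a theorem of Davis on pairs of projections, the Liaw--Treil representation of rank one perturbations, boundary values of Poisson transforms, and weak compactness of measures. None of these results is used below. Theorem~\ref{thm:simple} leaves only the multiplicity one case of the inverse problem, which we prove in full. Besides the spectral theorem, we use Weyl's theorem and criterion for the essential spectrum, Stieltjes inversion, the operator monotonicity of the square root, and the Laguerre basis.

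Section~\ref{sec:tools} constructs the Hankel operator. Sections~\ref{sec:mult} and~\ref{sec:ker} treat the spectral multiplicity, the kernel, and the non-invertibility of $D(\lambda)$ for bounded $T$. The proofs are completed in Section~\ref{sec:proof}, and Section~\ref{sec:ex} returns to Kre{\u\i}n's example. The sources of the individual arguments are given where they are used.

\section{The main tool}\label{sec:tools}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:hankel}
Let $A$ be a bounded self-adjoint operator on a Hilbert space $\fK$, with trivial kernel and with a cyclic vector.
\begin{enumerate}
\item The operator $A\oplus0$ on $\fK\oplus\ell^2(\N_0)$ is unitarily equivalent to a Hankel integral operator with a continuous kernel function.
\item If $A$ is not invertible, the same is true of $A$ itself.
\end{enumerate}
\end{proposition}

Apart from the continuity of the kernel function, this is a special case of \cite[Theorem~1]{MPT}. For (2), see also Martin \cite{Martin}, and for positive $A$ see \cite{GP,Niemiec}. The scheme of the proof goes back to \cite{MPT}, and we follow its presentation by Liang and Treil \cite[Sections~2 and~3]{LT}. The criterion for a trivial kernel also appears in \cite{GG}. The hard step in general is to show that the powers of a certain contraction tend to zero. Here it is short, because the operator $Y$ below is self-adjoint.

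\subsection{Construction of a Hankel matrix}

\begin{proof}[Proof of Proposition~\ref{prop:hankel}]
Let $q$ be a cyclic vector for $A$ with $\|q\|\le1$, to be specified in Step~4. Put
\[
R:=\bigl(A^2-\langle\cdot,Aq\rangle Aq\bigr)^{1/2}\ge0,
\qquad\text{so that}\qquad
\|Rx\|^2=\|Ax\|^2-|\langle Ax,q\rangle|^2 .
\]
Since $\Ran A$ is dense, $Ax\mapsto Rx$ extends to a contraction $V$ on $\fK$, and
\begin{equation}\label{eq:V}
VA=R=AV^*,\qquad V^*V=I-\langle\cdot,q\rangle q .
\end{equation}

\emph{Step 1: $\pm1$ are not eigenvalues of $V$.}
Let $Vx=\pm x$. As $V$ is a contraction, $V^*x=\pm x$. By \eqref{eq:V}, we get $x\perp q$ and $VAx=AV^*x=\pm Ax$. Thus $\Ker(V\mp I)$ is invariant under $A$ and orthogonal to the cyclic vector $q$, so it is trivial.

\emph{Step 2: $V^n\to0$ strongly.}
From $R^2\le A^2$ we get $R\le|A|$. Hence there is a contraction $K$ with
\[
R^{1/2}=K|A|^{1/2}=|A|^{1/2}K^*.
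\]
Let $J:=\operatorname{sign}A$. The identity $VA=R$ reads $V|A|^{1/2}J|A|^{1/2}=R^{1/2}K|A|^{1/2}$. Cancel the right factor $|A|^{1/2}$, which has dense range, and multiply by $JK^*$ on the right. This gives
\[
VR^{1/2}=R^{1/2}Y,\qquad\text{where } Y:=KJK^*
\]
is a self-adjoint contraction. By Step~1, $R^{1/2}$ vanishes on $\Ker(Y\mp I)$. On the orthogonal complement of these two eigenspaces, $Y^n\to0$ strongly by the spectral theorem. Therefore
\begin{equation}\label{eq:Y}
V^{n+1}A=V^nR=R^{1/2}Y^nR^{1/2}
\end{equation}
tends to zero strongly. Since $\Ran A$ is dense and $\|V\|\le1$, the claim follows.

\emph{Step 3: the Hankel matrix.}
By \eqref{eq:V}, $|\langle V^nx,q\rangle|^2=\|V^nx\|^2-\|V^{n+1}x\|^2$. Summing over $n$ and using Step~2, we see that
\[
W:\fK\to\ell^2(\N_0),\qquad Wx:=\bigl(\langle V^nx,q\rangle\bigr)_{n\ge0},
\]
is an isometry. Its adjoint maps the $n$th standard basis vector $e_n$ to $V^{*n}q$. The bounded self-adjoint operator $\Gamma:=WAW^*$ has the matrix
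\[
\langle\Gamma e_j,e_i\rangle=\langle AV^{*j}q,V^{*i}q\rangle=\gamma_{i+j},
\qquad \gamma_n:=\langle V^nAq,q\rangle .
\]
By \eqref{eq:Y}, $\gamma_{n+1}=\int_{[-1,1]}t^n\dd\rho(t)$, where $\rho$ is the spectral measure of $Y$ for the vector $R^{1/2}q$. So Lemma~\ref{lem:laguerre} below turns $\Gamma$ into a Hankel integral operator with a continuous kernel function. Moreover, $\Gamma$ is unitarily equivalent to $A\oplus0$, where $0$ acts on $\Ker\Gamma=(\Ran W)^\perp$.

\emph{Step 4: the choice of $q$.}
For (1), take $\|q\|<1$. Then $\|W^*e_0\|<1$, so $W$ is not unitary and $\Ker\Gamma\ne\{0\}$. The kernel of a Hankel matrix is invariant under the forward shift, which has no eigenvectors. Hence $\Ker\Gamma$ is infinite dimensional.

For (2), realize $A$ as multiplication by the variable on $L^2(\nu)$, where $\nu$ is a finite measure with compact support. Choose $g\notin\Ran A$ and put $q:=(1+|g|)/\|1+|g|\|$. This unit vector vanishes nowhere, so it is cyclic, and it does not lie in $\Ran A$. If $Rx=0$, then $\|Ax\|=|\langle Ax,q\rangle|$, so $Ax\in\C q$ and $x=0$. Thus $\Ran R$ is dense, and so is $\Ran V\supset\Ran R$. By \eqref{eq:V}, $V$ is a partial isometry with $Vq=0$. Having dense range, it satisfies $VV^*=I$. Hence the vectors $W^*e_n=V^{*n}q$ are orthonormal, and $W$ is unitary.
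\end{proof}

\subsection{From matrices to integral operators}

In the Laguerre basis, every bounded Hankel matrix becomes a Hankel integral operator whose kernel is a distribution \cite[Section~1.8]{Peller}. We check that in our case the kernel is a function.

\begin{lemma}\label{lem:laguerre}
Let $\Gamma=(\gamma_{i+j})$ be bounded on $\ell^2(\N_0)$, and suppose that $\gamma_{n+1}=\int t^n\dd\rho(t)$, $n\in\N_0$, for a finite measure $\rho$ on $[-1,1]$. Then $\Gamma$ is unitarily equivalent to a Hankel integral operator with a continuous kernel function.
\end{lemma}

\begin{proof}
Identify $f\in L^2(0,\infty)$ with its coefficient sequence $(f_n)$ in the orthonormal basis of Laguerre functions $\ell_n$. These have the generating function
\[
w(s,t):=\sum_{n\ge0}\ell_n(s)t^n=\frac1{1-t}\exp\Bigl(-\frac s2\cdot\frac{1+t}{1-t}\Bigr),\qquad |t|<1 .
\]
Both $w$ and $u(s,t):=w(s,t)/(1-t)$ extend smoothly to $(0,\infty)\times[-1,1]$, and $w(x,t)w(y,t)=u(x+y,t)$. The functional
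\[
\Lambda(p):=\gamma_0\,p(0)+\int\frac{p(t)-p(0)}{t}\dd\rho(t)
\]
is bounded on $C^1[-1,1]$, and $\Lambda(t^n)=\gamma_n$. In particular, $h(s):=\Lambda(u(s,\cdot))$ is continuous on $(0,\infty)$.

For $f\in C_c(0,\infty)$, the function $p_f(t):=\int w(s,t)f(s)\dd s$ lies in $C^1[-1,1]$ and equals $\sum f_nt^n$ for $|t|<1$. Hence, for $f,g\in C_c(0,\infty)$,
\begin{align*}
\langle\Gamma f,g\rangle
&=\lim_{r\nearrow1}\sum_{i,j}\gamma_{i+j}r^{i+j}f_j\overline{g_i}
=\lim_{r\nearrow1}\Lambda\bigl(p_f(r\,\cdot)\,\overline{p_g(r\,\cdot)}\bigr)\\
&=\Lambda(p_f\overline{p_g})
=\iint h(x+y)f(y)\overline{g(x)}\dd y\dd x. \qedhere
\end{align*}
\end{proof}

\section{On the multiplicity of the spectrum of $D(\lambda)$}\label{sec:mult}

In this section and the next, $T$ is bounded and $S=\langle\cdot,\varphi\rangle\varphi$. We fix $\lambda\in\R$ and write
\[
P:=E_{(-\infty,\lambda)}(T+S),\qquad Q:=E_{(-\infty,\lambda)}(T),\qquad D:=P-Q,\qquad G:=I-P-Q .
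\]
Let $E_+$ and $E_-$ be the spectral projections of $D$ for $(0,\infty)$ and $(-\infty,0)$.

\begin{proposition}\label{prop:cyclic}
The vector $v:=E_+G\varphi+E_-\varphi$ is cyclic for the restriction of $D$ to $(\Ker D)^\perp$.
\end{proposition}

The proof uses a Lyapunov equation. Equations of this kind are a standard device for Hankel operators \cite{MPT}, and related representations of products of spectral projections underlie \cite{Push}.

\begin{proof}
Put $H_0:=T-\lambda$, $H_1:=T+S-\lambda$, and $L:=|H_0|+|H_1|\ge0$. The self-adjoint involutions
\[
J_0:=I-2Q=G+D,\qquad J_1:=I-2P=G-D
\]
satisfy $|H_j|=J_jH_j=H_jJ_j$ and $2D=J_0-J_1$. Therefore
\[
2\bigl(|H_0|D+D|H_1|\bigr)=H_0-J_0H_0J_1+J_0H_1J_1-H_1=J_0SJ_1-S .
\]
Adding the adjoint identity gives $LD+DL=GSG-DSD-S$, that is,
\begin{equation}\label{eq:lyap}
\langle(LD+DL)y,y\rangle=|\langle Gy,\varphi\rangle|^2-|\langle Dy,\varphi\rangle|^2-|\langle y,\varphi\rangle|^2,\qquad y\in\fH .
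\end{equation}

Let $\fM$ be the orthogonal complement of $\{D^nv:n\in\N_0\}$ in $(\Ker D)^\perp$. It reduces $D$, so $\fM=\fM_+\oplus\fM_-$ with the $D$-invariant subspaces $\fM_\pm:=E_\pm\fM$. Since $\fM\perp v$, we have $\fM_+\perp G\varphi$ and $\fM_-\perp\varphi$. Thus \eqref{eq:lyap} is nonpositive on $\fM_+$ and nonnegative on $\fM_-$.

Let $x\in\fM_\pm$ and $y(t):=\mathrm e^{\mp tD}x\in\fM_\pm$. Then
\[
\frac{\mathrm d}{\mathrm dt}\langle Ly(t),y(t)\rangle=\mp\langle(LD+DL)y(t),y(t)\rangle\ge0,
\]
while $y(t)\to0$ as $t\to\infty$ by the spectral theorem. Hence $\langle Lx,x\rangle\le0$, which forces $H_0x=H_1x=0$. Consequently $Px=Qx=0$, so $x\in\Ker D$ and $x=0$. This proves $\fM=\{0\}$.
\end{proof}

\section{On the kernel and the non-invertibility of $D(\lambda)$}\label{sec:ker}

Put $a:=\min\ess(T)$ and $b:=\max\ess(T)$. By Weyl's theorem, $\ess(T+S)=\ess(T)$. The subspace $\fN:=\overline{\operatorname{span}}\{T^n\varphi:n\in\N_0\}$ reduces $T$ and $T+S$, and these operators agree on $\fN^\perp$. Hence $\fN^\perp\subset\Ker D$.

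The next lemma is essentially \cite[Theorem~4.3]{U}. The proof there, whose idea is attributed to Kostrykin, also uses Cauchy transforms. Here the resolvent identity is all that is needed to compare them.

\begin{lemma}\label{lem:ker}
If $\lambda\notin[a,b]$ or $\dim\fN^\perp=\infty$, then $\dim\Ker D=\infty$. If $a<\lambda<b$ and $\dim\fN^\perp<\infty$, then $\Ker D=\fN^\perp$.
\end{lemma}

\begin{proof}
If $\lambda<a$, then $P$ and $Q$ have finite rank. If $\lambda>b$, then $I-P$ and $I-Q$ have finite rank. In both cases $D$ has finite rank. Together with $\fN^\perp\subset\Ker D$, this proves the first assertion.

Now let $a<\lambda<b$ and $\dim\fN^\perp<\infty$, so that $a,b\in\ess(T|_\fN)$. If $Px=Qx$, then $x=Qx+(I-Q)x$ is the sum of a vector in $\Ran P\cap\Ran Q$ and a vector in $\Ker P\cap\Ker Q$. We show that both subspaces are orthogonal to $\fN$.

Let $y\in\Ran P\cap\Ran Q$. The functions
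\[
F_0(z):=\langle(T-z)^{-1}y,\varphi\rangle,\qquad F_1(z):=\langle(T+S-z)^{-1}y,\varphi\rangle
\]
extend holomorphically to $\Omega:=\C\setminus(-\infty,\lambda]$. For nonreal $z$, the resolvent identity gives
\[
F_0(z)=\bigl(1+m(z)\bigr)F_1(z),\qquad m(z):=\langle(T-z)^{-1}\varphi,\varphi\rangle=\int\frac{\mathrm d\mu(t)}{t-z},
\]
where $\mu$ is the spectral measure of $T$ for $\varphi$.

Suppose that $F_1\not\equiv0$. Then $m$ extends meromorphically to $\Omega$. By Stieltjes inversion, the part of $\mu$ in $(\lambda,\infty)$ is carried by the poles, which do not accumulate in $(\lambda,\infty)$. As $T|_\fN$ is unitarily equivalent to multiplication by the variable on $L^2(\mu)$, this contradicts $b\in\ess(T|_\fN)$. So $F_1\equiv0$, and hence $F_0\equiv0$. Expanding $F_0$ at infinity yields $y\perp\fN$.

For $y\in\Ker P\cap\Ker Q$, repeat the argument with $\Omega:=\C\setminus[\lambda,\infty)$ and with $a$ in place of $b$.
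\end{proof}

\begin{lemma}\label{lem:ess}
If $\lambda<b$, then $0\in\ess(D)$.
\end{lemma}

\begin{proof}
Choose an orthonormal sequence $(x_n)$ with $(T-b)x_n\to0$. Since $Sx_n\to0$, also $(T+S-b)x_n\to0$. By the spectral theorem,
\[
\|Dx_n\|\le\|Px_n\|+\|Qx_n\|\le\frac{\|(T+S-b)x_n\|+\|(T-b)x_n\|}{b-\lambda}\longrightarrow0 .
\]
Now apply Weyl's criterion.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The case of bounded $T$}

Interchanging $T$ and $T+S$ changes the sign of both $S$ and $D(\lambda)$ and preserves the essential spectrum. So we may assume that $S=\langle\cdot,\varphi\rangle\varphi$. Then Theorem~\ref{thm:simple} is Proposition~\ref{prop:cyclic}.

For Theorem~\ref{thm:main}, put $k:=\dim\fN^\perp$ if this dimension is finite, and $k:=0$ otherwise. Let $\lambda\notin\{a,b\}$, and let $A$ be the restriction of $D(\lambda)$ to $(\Ker D(\lambda))^\perp$. It has trivial kernel and, by Proposition~\ref{prop:cyclic}, a cyclic vector. Lemma~\ref{lem:ker} leaves two cases.

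\emph{Case 1: $\dim\Ker D(\lambda)=\infty$.} Then $D(\lambda)$ is unitarily equivalent to $(A\oplus0)\oplus0$ on $\bigl((\Ker D(\lambda))^\perp\oplus\ell^2(\N_0)\bigr)\oplus\C^k$, and Proposition~\ref{prop:hankel}\,(1) applies.

\emph{Case 2: $a<\lambda<b$ and $\dim\Ker D(\lambda)=k$.} Then $D(\lambda)=A\oplus0$ with $0$ acting on $\C^k$. By Lemma~\ref{lem:ess}, $0\in\ess(A)$. So $A$ is not invertible, and Proposition~\ref{prop:hankel}\,(2) applies. \qed

\subsection{The case of semibounded $T$}

As in \cite{Krein,U}, we pass to resolvents. Choose an open half-line $\mathcal I$, with endpoint $c$, that contains the spectra of $T$ and $T+S$. For $\lambda\notin\mathcal I$ we have $D(\lambda)=0$, and both theorems are trivial, whatever $k$ is.

The function $\psi(t):=(c-t)^{-1}$ is strictly increasing on $\mathcal I$. The operator $T':=\psi(T)$ is bounded and self-adjoint, and
\[
S':=\psi(T+S)-\psi(T)=(c-T-S)^{-1}S(c-T)^{-1}
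\]
is self-adjoint of rank one. For $\lambda\in\mathcal I$,
\[
D(\lambda)=E_{(-\infty,\psi(\lambda))}(T'+S')-E_{(-\infty,\psi(\lambda))}(T').
\]
Moreover, a point $t\in\mathcal I$ lies in $\ess(T)$ if and only if $\psi(t)\in\ess(T')$. So if $\psi(\lambda)$ is the smallest or the largest point of $\ess(T')$, then $\lambda$ is the smallest or the largest point of $\ess(T)$. Theorems~\ref{thm:main} and~\ref{thm:simple} now follow from the bounded case, applied to $T'$ and $S'$. \qed

\section{An example}\label{sec:ex}

In Kre{\u\i}n's example \cite{Krein}, $T$ is the resolvent at $-1$ of the Dirichlet Laplacian on $L^2(0,\infty)$, and $\varphi(x)=\mathrm e^{-x}$. The sine transform turns $T$ into multiplication by $(1+\xi^2)^{-1}$ on $L^2(0,\infty)$, and $\varphi$ into a multiple of $\xi(1+\xi^2)^{-1}$. Hence $\varphi$ is cyclic, $k=0$, and $[a,b]=[0,1]$. For $0<\lambda<1$, Lemma~\ref{lem:ker} and Proposition~\ref{prop:cyclic} show that $D(\lambda)$ has trivial kernel and simple spectrum. This recovers the multiplicity statement of \cite{KM} without diagonalizing $D(\lambda)$.

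\begin{thebibliography}{99}

\bibitem{GG} P.~G\'erard and S.~Grellier, \emph{Inverse spectral problems for compact Hankel operators}, J. Inst. Math. Jussieu \textbf{13} (2014), 273--301.

\bibitem{GP} P.~G\'erard and A.~Pushnitski, \emph{An inverse problem for self-adjoint positive Hankel operators}, Int. Math. Res. Not. (2015); arXiv:1401.2042.

\bibitem{KM} V.~Kostrykin and K.~A.~Makarov, \emph{On Krein's example}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2067--2071.

\bibitem{Krein} M.~G.~Kre{\u\i}n, \emph{On the trace formula in perturbation theory} (Russian), Mat. Sbornik \textbf{33} (1953), 597--626.

\bibitem{LT} Z.~Liang and S.~Treil, \emph{A dynamical system approach to the inverse spectral problem for Hankel operators: a model case}, arXiv:2203.10650.

\bibitem{Martin} R.~T.~W.~Martin, \emph{On unitary equivalence to a self-adjoint or doubly-positive Hankel operator}, arXiv:2205.15925.

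\bibitem{MPT} A.~V.~Megretski{\u\i}, V.~V.~Peller, and S.~R.~Treil, \emph{The inverse spectral problem for self-adjoint Hankel operators}, Acta Math. \textbf{174} (1995), 241--309.

\bibitem{Niemiec} P.~Niemiec, \emph{Positive Hankel operators, positive definite kernels and related topics}, arXiv:2001.06552.

\bibitem{Peller} V.~V.~Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

\bibitem{Push} A.~Pushnitski, \emph{Differences of spectral projections and scattering matrix}, arXiv:math/0702253.

\bibitem{PY} A.~Pushnitski and D.~Yafaev, \emph{Spectral theory of piecewise continuous functions of self-adjoint operators}, arXiv:1209.3582.

\bibitem{U} C.~Uebersohn, \emph{On the difference of spectral projections}, Integral Equations Operator Theory \textbf{90} (2018), no.~4, Art.~48; arXiv:1406.6516. Section and theorem numbers refer to the arXiv text.

\bibitem{Uthesis} C.~Uebersohn, \emph{On the difference of spectral projections}, Dissertation, Johannes Gutenberg-Universit\"at Mainz, 2019.

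\end{thebibliography}

\end{document}
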